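\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{nnthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\O}{\mathcal O}
\renewcommand{\H}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\parskip=\medskipamount

\title[Embedding Orders into Arbitrary Genera]{Embedding Orders into
Arbitrary Genera of Orders in Central Simple Algebras}
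\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R54; Secondary 11S45, 16H10}
\keywords{Order, central simple algebra, selectivity, hereditary order, embedding}

\begin{document}

\begin{abstract}
Linowitz and Shemanske proved that an order in a maximal subfield of a
central simple algebra of odd prime degree $p$ embeds into all, or into
exactly one $p$th, of the isomorphism classes of maximal orders.
Arenas-Carmona extended their theorem to maximal orders in every degree.
Here we replace the maximal orders by an arbitrary genus. For a subfield
$L$ of degree at least $3$ over the center, the classes admitting a
given order of $L$ are described by a subset of an abelian Galois group,
and we determine exactly which subsets occur. They are the products of
subsets of decomposition groups. In particular, in every central simple
algebra of degree $n\ge3$ over a number field, the nonzero proportions
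which occur are precisely $1/n,2/n,\dots,n/n$. For hereditary genera we
solve the embedding problem explicitly for all commutative orders, and
find that a nonzero proportion does not depend on the genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a central simple algebra of degree $n$ over a number field
$K$. Whether a field embeds into $B$ is decided locally, by the theorem
of Albert, Brauer, Hasse and Noether. For orders the local-global
principle fails: a commutative order may embed into one order of $B$ and
not into another which is everywhere locally isomorphic to it. This
phenomenon is called selectivity, and its first instance is due to
Chevalley \cite{Ch}.

\begin{nnthm}
Let $[L:K]=n$, and let $\widetilde K$ be the Hilbert class field of $K$.
Among the isomorphism classes of maximal orders in $M_n(K)$, the
proportion admitting an embedding of $\O_L$ is
$1/[L\cap\widetilde K:K]$.
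\end{nnthm}

For quaternion algebras satisfying the Eichler condition, Chinburg and
Friedman \cite{CF} treated all quadratic orders. Their work was extended
from maximal orders to other genera by Chan and Xu \cite{CX}, Guo and Qin
\cite{GQ}, and Linowitz \cite{Li}. In that setting the proportion is $0$,
$1/2$ or $1$ for every genus. In higher degree, Arenas-Carmona
\cite{AC03} generalized Chevalley's theorem to algebras without partial
ramification, and Linowitz and Shemanske \cite{LS} obtained the following
result, which is our starting point.

\begin{nnthm}
Suppose that $n=p$ is an odd prime, and let $\Omega$ be an order in a
maximal subfield $L$ of $B$. Consider the conditions
\begin{enumerate}
\item[(LS1)] $L$ lies in the class field attached to the maximal orders
of $B$;
\item[(LS2)] all primes of $K$ dividing the norm of the conductor of
$\Omega$ split in $L$.
\end{enumerate}
If both hold, then $\Omega$ embeds into exactly one $p$th of the
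isomorphism classes of maximal orders. Otherwise it embeds into all of
them.
\end{nnthm}

Two hypotheses here call for removal: that the degree is prime, and that
the ambient orders are maximal. The first was removed by Arenas-Carmona
\cite{AC12}; see also \cite{LS2}. He showed that the classes of maximal
orders containing a conjugate of any given commutative order correspond
to a subgroup of a Galois group, and he computed its fixed field, the
\emph{representation field}.

Much less is known about the second. In \cite{ACmax}, Arenas-Carmona
notes that in prime degree the proportion has the form $r/p$ for any
genus, and determines the orders $\Omega$ for which $1/p$ is attained by
some genus. In \cite{ACgeo} he finds the representation field of $\O_L$
for a class of genera which includes intersections of two maximal orders,
when $B$ has no partial ramification. Examples in which the relevant set
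of reduced norms is not a group are given in \cite{AC08,AC12,ACgeo}. Xie
and Xu \cite{XX} give an idelic criterion for an order of a maximal
subfield to embed into an arbitrary order, and deduce a lower bound for
the proportion. For the different problem of \emph{optimal} embeddings
into maximal orders of degree $3$, Yang \cite{Ya} has determined when the
proportions $1/3$ and $2/3$ arise.

In this paper we allow any degree $n\ge3$ and any genus. Let $L\subset B$
be a field with $[L:K]\ge3$. Let $F$ be the largest abelian subextension
of $L/K$ in which every real prime that splits in $B$ splits completely,
and put $G=\Gal(F/K)$. Given an order $\Omega$ in $L$ and an order
$\R\supset\Omega$ in $B$, the classes in the genus of $\R$ into which
$\Omega$ embeds are described, through the Artin map, by a subset
$\Theta(\Omega,\R)$ of $G$. Their proportion is $|\Theta(\Omega,\R)|/|G|$.
One might hope that this subset is always a subgroup, as it is for
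maximal orders and for quaternion algebras. Our main result,
Theorem~\ref{thm:main}, lists all of the possibilities:

\begin{quote}
\emph{The sets $\Theta(\Omega,\R)$ are exactly the products
$X_1\cdots X_s$, where each $X_i$ is an arbitrary subset, containing $1$,
of the decomposition group of a finite prime $\nu_i$, and the $\nu_i$ are
distinct.}
\end{quote}

Thus the representation field exists for all $\Omega$ in $L$ and all $\R$
if and only if no decomposition group has more than two elements. It also
follows that every proportion $r/n$ occurs in every algebra of degree
$n\ge3$, including division algebras.

Two further results describe how far the theorem of Linowitz and
Shemanske does persist. Theorem~\ref{thm:hereditary} extends it, together
with the theorem of \cite{AC12}, to all hereditary genera and all
commutative orders. It includes a numerical criterion for the proportion
to be nonzero. Theorem~\ref{thm:prime} fixes $\Omega$ in prime degree and
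assumes (LS1). It shows that (LS2) is necessary and sufficient for the
proportion to lie in $\{0,1/p,1\}$ for \emph{every} genus.

The passage from orders to reduced norms is standard
\cite{AC03,LS,XX}, and the new arguments are local. The main one builds
an order from several conjugates of a single element, chosen in general
position so that no unwanted conjugate appears. The compactness argument
which completes that construction is modeled on the continuity principle
of \cite[\S2]{ACmax}.

\section{Local Results}

Let $k$ be a non-archimedean local field of characteristic zero, with
valuation ring $\O$, uniformizer $\pi$, residue field $\kappa$ and
normalized valuation $\ord$. Let $A$ be a central simple $k$-algebra of
degree $n$, with reduced norm $\nr$ and reduced trace $\tr$. Recall that
$\nr(A^\times)=k^\times$. An order \emph{in} an algebra is required to
span that algebra. By a \emph{commutative order} of $A$ we mean any
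commutative $\O$-subalgebra which is a finitely generated $\O$-module.
For a commutative order $\Omega$ and an order $\R$ in $A$, put
\[
\Sp(\Omega,\R)=\{\nr(g): g\in A^\times,\ \Omega\subset g\R g^{-1}\}.
\]
This is the relative spinor image of \cite{AC03,ACgeo}.

\subsection{Hereditary orders}
Write $A=\End_D(V)$, where $V$ is a right vector space over a central
division algebra $D$ of index $m$. Let $\Delta$ be the maximal order of
$D$ and $\varpi$ a uniformizer of $\Delta$. The residue field $\kappa_D$
of $\Delta$ has degree $m$ over $\kappa$. For $\Delta$-lattices
$\Lambda'\subset\Lambda$ in $V$, let $[\Lambda:\Lambda']$ be the
$\Delta$-length of $\Lambda/\Lambda'$, and extend this index additively
to all pairs of lattices. Then $[\Lambda:g\Lambda]=\ord\nr(g)$ for
$g\in A^\times$.

A \emph{chain} of period $e$ is a strictly decreasing sequence of
$\Delta$-lattices $(\Lambda_i)_{i\in\Z}$ with
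$\Lambda_{i+e}=\Lambda_i\varpi$. Its \emph{invariants} are the integers
$n_i=[\Lambda_i:\Lambda_{i+1}]$, $0\le i<e$. The hereditary orders in $A$
are the rings $\H=\bigcap_i\End_\Delta(\Lambda_i)$, and the maximal ones
are those with $e=1$. Every chain is diagonal in a suitable basis
\cite[\S39]{Re}. Consequently two chains with the same invariants differ
by an element of $A^\times$, and $\nr(\H^\times)=\O^\times$.

A commutative order $\Omega$ is a product of local rings $\Omega_j$. Let
$\varepsilon_j$ be the corresponding idempotents, and let $f_j$ be the
degree over $\kappa$ of the residue field $\kappa_j$ of $\Omega_j$. Put
\[
m_j=\dim_D\varepsilon_jV,\qquad t_j=\frac{f_j}{\gcd(f_j,m)},\qquad
t(\Omega)=\gcd_j t_j.
\]
For maximal orders, part (2) below is the local result of \cite{AC12},
from which we take the decomposition by idempotents.

\begin{prop}\label{prop:hereditary}
Let $\Omega$ be a commutative order of $A$, and let $\H$ be the
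hereditary order of a chain with invariants $n_0,\dots,n_{e-1}$.
\begin{enumerate}
\item Some conjugate of $\H$ contains $\Omega$ if and only if there are
integers $c_{ij}\ge0$ such that
\begin{equation}\label{eq:system}
\sum_j c_{ij}t_j=n_i\ \text{ for all } i,\qquad
\sum_i c_{ij}t_j=m_j\ \text{ for all } j.
\end{equation}
\item If $\Omega\subset\H$, then
$\Sp(\Omega,\H)=\{a\in k^\times: t(\Omega)\mid\ord a\}$.
\end{enumerate}
\end{prop}

\begin{proof}
A simple $\Omega_j$-$\Delta$-bimodule which is finitely generated over
$\O$ is a simple module over $\kappa_j\otimes_\kappa\kappa_D$. This ring
is a product of fields of degree $\mathrm{lcm}(f_j,m)$ over $\kappa$, so
the bimodule has $\Delta$-length $t_j$.

Let $\Gamma$ be an $\Omega_j$-stable lattice in $\varepsilon_jV$. Choose
a composition series of bimodules from $\Gamma$ to $\Gamma\varpi$. It has
$m_j/t_j$ steps. Multiplying by powers of $\varpi$ extends it to a
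sequence $(\Gamma^j_a)_{a\in\Z}$ of $\Omega_j$-stable lattices with
\[
[\Gamma^j_a:\Gamma^j_{a+1}]=t_j,\qquad
\Gamma^j_{a+m_j/t_j}=\Gamma^j_a\varpi .
\]

If $\Omega$ stabilizes a chain $(\Lambda_i)$ with the given invariants,
then the bimodule lengths $c_{ij}$ of
$\varepsilon_j\Lambda_i/\varepsilon_j\Lambda_{i+1}$ satisfy
\eqref{eq:system}. Conversely, given a solution of \eqref{eq:system}, put
$a_j(i)=c_{0j}+\dots+c_{i-1,j}$. The lattices
$\bigoplus_j\Gamma^j_{a_j(i)}$, $0\le i\le e$, form one period of an
$\Omega$-stable chain with invariants $n_i$. This proves (1).

Now let $(\Lambda_i)$ be the chain of $\H$, and suppose
$\Omega\subset\H$. If also $\Omega\subset g\H g^{-1}$, then $\Lambda_0$,
$g\Lambda_0$ and their intersection are $\Omega$-stable. Hence
$\ord\nr(g)=[\Lambda_0:g\Lambda_0]$ is an integral combination of the
$t_j$.

For the opposite inclusion, choose the composition series above so as to
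refine
$\varepsilon_j\Lambda_0\supseteq\dots\supseteq\varepsilon_j\Lambda_e$.
Then $\varepsilon_j\Lambda_i=\Gamma^j_{a_j(i)}$ for all $i\in\Z$, with
$a_j(i+e)=a_j(i)+m_j/t_j$. For arbitrary integers $b_j$, put
\[
\Lambda_i'=\bigoplus_j\Gamma^j_{a_j(i)+b_j}.
\]
Every step of $(\Gamma^j_a)$ has the same length, so $(\Lambda'_i)$ is an
$\Omega$-stable chain with the same invariants as $(\Lambda_i)$. Thus
$\Lambda'_i=g\Lambda_i$ for some $g\in A^\times$. We have
$\Omega\subset g\H g^{-1}$ and $\ord\nr(g)=\sum_j b_jt_j$. Since $g$ may
be multiplied on the right by $\H^\times$, and
$\nr(\H^\times)=\O^\times$, part (2) follows.
\end{proof}

\subsection{Orders with a prescribed spinor image}\label{sec:prescribed}
Let $E\subset A$ be a commutative semisimple subalgebra of dimension $d$.
Assume that the primitive idempotents of $E\otimes_k\bar k$ all have the
same rank in $A\otimes_k\bar k$. This holds when $E\subset A$ is the
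completion of a subfield of a central simple algebra over a number field.

Put $N_E=N_{E/k}(E^\times)$. By local class field theory, applied to any
one field factor of $E$, this is an open subgroup of $k^\times$ of index
at most $d$. Let $Z$ be the centralizer of $E$ in $A$. The restriction of
$\nr$ to $Z$ is the reduced norm of $Z$ over $E$ followed by $N_{E/k}$.
Hence
\begin{equation}\label{eq:centralizer}
\nr(Z^\times)=N_E .
\end{equation}
It follows that $\Sp(\Omega,\R)$ is a union of cosets of $N_E$ whenever
$\Omega$ is an order in $E$. We shall show that for $d\ge3$ there is no
other restriction.

\begin{lemma}\label{lem:generic}
Suppose $d\ge3$, and let $c_1=1,c_2,\dots,c_{d-1}\in k^\times$. There
exist $\theta\in E$ and $g_1=1,g_2,\dots,g_{d-1}\in A^\times$, with
$\nr(g_i)\in c_iN_E$, such that
\begin{enumerate}
\item $E=k[\theta]$, $\tr\theta=0$, $\tr\theta^2\ne0$ and
$\tr\theta^3\ne0$;
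\item if $\theta_i=g_i^{-1}\theta g_i$, then the elements
\[
1,\qquad \theta_i\ \ (1\le i<d),\qquad
\theta_i\theta_j+\theta_j\theta_i\ \ (1\le i\le j<d)
\]
are linearly independent over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E^0$ be the space of elements of trace zero in $E$, and disregard
for now the requirement $g_1=1$. Conditions (1) and (2) define Zariski
open subsets of the affine space $E^0\times A^{d-1}$. We check over
$\bar k$ that they are nonempty. The primitive idempotents of
$E\otimes\bar k$ have equal rank, so they are the diagonal members of a
system of matrix units $e_{ij}$, $0\le i,j<d$, in $A\otimes\bar k$.

A general element of $E^0\otimes\bar k$ has $d$ distinct eigenvalues, and
the square and cube of $e_{00}+e_{11}-2e_{22}$ have nonzero trace. So the
open set defined by (1) is nonempty. For (2), take
$\theta=e_{00}-e_{11}$, which is conjugate to each
$\theta_i=e_{0i}+e_{i0}$. Then
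\[
\theta_i^2=e_{00}+e_{ii},\qquad
\theta_i\theta_j+\theta_j\theta_i=e_{ij}+e_{ji}\quad(i\ne j).
\]
These elements and the $\theta_i$ are independent. The identity is not in
their span, since $1=\sum_i a_i(e_{00}+e_{ii})$ would force all $a_i=1$
and $d-1=1$.

The conditions $\nr(g_i)\in c_iN_E$ define a nonempty subset of
$E^0\times A^{d-1}$ which is open in the topology of $k$, and hence
Zariski dense. So all of the conditions can be met simultaneously.
Finally, replace each $g_i$ by $g_ig_1^{-1}$. This conjugates all of the
$\theta_i$ by the same element and does not change the cosets
$\nr(g_i)N_E$.
\end{proof}

\begin{prop}\label{prop:prescribed}
Suppose $d\ge3$, and let $X\subseteq k^\times$ be a union of cosets of
$N_E$ with $1\in X$. There are an order $\Omega$ in $E$ and an order
$\R\supset\Omega$ in $A$ such that $\Sp(\Omega,\R)=X$.
\end{prop}

\begin{proof}
Fix a maximal order $\fM$ in $A$. If $X=k^\times$, choose finitely many
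$g_i\in A^\times$, including $1$, whose reduced norms represent
$k^\times/N_E$. Then $\R=\fM$ and
$\Omega=E\cap\bigcap_i g_i\fM g_i^{-1}$ have the required property.

Otherwise $X$ consists of at most $d-1$ cosets. Allowing repetitions,
write $X=\bigcup_{i=1}^{d-1}c_iN_E$ with $c_1=1$, and apply
Lemma~\ref{lem:generic}. After multiplying $\theta$ by a power of $\pi$,
we may assume that every $\theta_i$ lies in $\fM$. For $s\ge1$ define
\begin{align*}
\Omega_s&=\O+\pi^{2s}\O\theta+\pi^{3s}\O\theta^2+\pi^{4s}\O[\theta],\\
\R_s&=\O+\pi^{2s}\sum_i\O\theta_i+\pi^{3s}\sum_i\O\theta_i^2
      +\pi^{4s}\fM .
\end{align*}
In each case, a product of two summands other than $\O$ lies in the last
summand. So these are orders in $E$ and $A$ respectively. We have
$g_i^{-1}\Omega_sg_i\subset\R_s$ for every $i$. Therefore
$\Omega_s\subset\R_s$ and $X\subseteq\Sp(\Omega_s,\R_s)$.

We claim that equality holds for some $s$. If not, choose for each $s$ an
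element $x_s\in A^\times$ with $x_s^{-1}\Omega_sx_s\subset\R_s$ and
$\nr(x_s)\notin X$. Put $y_s=x_s^{-1}\theta x_s$. Since
$\pi^{2s}y_s\in\R_s$, we can write
\[
y_s=a_s+u_s+\pi^sz_s,\qquad a_s\in k,\quad
u_s\in\sum_i\O\theta_i,\quad z_s\in\fM .
\]
Taking traces gives $na_s=-\pi^s\tr z_s$, so $a_s\to0$. The $u_s$ lie in
a compact set. Along a subsequence, therefore, $y_s$ converges to an
element $y=\sum_ib_i\theta_i$.

Let $W$ be the $k$-span of $1$, the $\theta_i$ and the $\theta_i^2$.
Since $\pi^{3s}y_s^2\in\R_s$, we have $y_s^2\in W+\pi^s\fM$, and in the
limit $y^2\in W$. By part (2) of Lemma~\ref{lem:generic}, $b_ib_j=0$
whenever $i\ne j$. Thus $y=b\theta_i$ for some $i$ and some $b\in k$. Now
$\tr y^2=\tr\theta^2$ and $\tr y^3=\tr\theta^3$, so $b^2=b^3=1$. We
conclude that $y_s\to\theta_i$ along the subsequence.

Let $f$ be the minimal polynomial of $\theta$, which is separable, and
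write
\[
f(\xi)-f(\eta)=(\xi-\eta)\sum_{\alpha,\beta}
q_{\alpha\beta}\,\xi^\alpha\eta^\beta,\qquad
w_s=f'(\theta_i)^{-1}\sum_{\alpha,\beta}
q_{\alpha\beta}\,\theta_i^\alpha y_s^\beta .
\]
Since $f(\theta_i)=f(y_s)=0$, we have $\theta_iw_s=w_sy_s$. Moreover
$w_s\to1$ along the subsequence. For large $s$ in it, $w_s$ is therefore
invertible, $\nr(w_s)\in N_E$, and $y_s=(g_iw_s)^{-1}\theta(g_iw_s)$. It
follows that $x_s\in Z^\times g_iw_s$. By \eqref{eq:centralizer},
$\nr(x_s)\in c_iN_E\subseteq X$, which is a contradiction.
\end{proof}

\subsection{Unramified extensions of prime degree}
The preceding construction chooses both $\Omega$ and $\R$. We now keep
$\Omega$ fixed. Let $E/k$ be unramified of odd prime degree $p$, with
valuation ring $\O_E$ and residue field $\ell$, and let $A=\End_k(E)$.
Here $N_E=\{a: p\mid\ord a\}$. So for an order $\Omega$ in $E$, the set
$\Sp(\Omega,\R)$ is determined by
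\[
T(\Omega,\R)=\{\ord a\bmod p: a\in\Sp(\Omega,\R)\}\subseteq\Z/p\Z .
\]
Since $p$ is prime, $\O[x]=\O_E$ for every $x\in\O_E$ whose residue
$\bar x$ is not in $\kappa$. In particular, every order $\Omega\ne\O_E$
is contained in $\O+\pi\O_E$, and so has residue field $\kappa$.

\begin{prop}\label{prop:prime}
Let $\Omega\ne\O_E$ be an order in $E$.
\begin{enumerate}
\item There are orders $\R,\R'\supset\Omega$ with $T(\Omega,\R)=\{0\}$
and $|T(\Omega,\R')|=2$.
\item If $\Omega$ is generated over $\O$ by one element, or if
$\Omega=\O+\pi\O_E$, then every subset of $\Z/p\Z$ containing $0$ equals
$T(\Omega,\R)$ for some $\R\supset\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $[\Lambda:\O_E]\bmod p$ the \emph{type} of a lattice $\Lambda$. For
an embedding $\varphi:E\to A$, the lattices stable under $\varphi(\O_E)$
form a single homothety class, which we call the \emph{vertex} of
$\varphi$. If $\varphi(x)=g^{-1}xg$, the vertex is the class of
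$g^{-1}\O_E$, and its type is $\ord\nr(g)$. Hence $T(\Omega,\R)$ is the
set of types of the vertices of those $\varphi$ for which
$\varphi(\Omega)\subset\R$. If this set contains $0$, we may conjugate
$\R$ so that it contains $\Omega$, without changing the set. A lattice
stable under a single $\varphi(x)$, with $x\in\O_E$ and
$\bar x\notin\kappa$, already belongs to the vertex of $\varphi$.

Given $T\subseteq\Z/p\Z$ containing $0$, choose a chain $(\Lambda_i)$ of
period $e=|T|$ whose set of types is $T$. Let $\H$ be its hereditary
order, and put
\[
P^j=\{x\in A: x\Lambda_i\subset\Lambda_{i+j}\text{ for all } i\},
\qquad P=P^1 .
\]
The elements of $P$ are topologically nilpotent, and
$\pi\End(\Lambda_i)\subset P$ for all $i$. In each case below we
construct $\R$ so that the vertices of the embeddings with
$\varphi(\Omega)\subset\R$ are exactly the classes of the $\Lambda_i$.
This gives $T(\Omega,\R)=T$.

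\emph{The order $\Omega=\O+\pi\O_E$.} Let $\D\cong\O^p$ be the order of
diagonal matrices for a basis in which the chain is diagonal, and put
\begin{equation}\label{eq:split}
\R=\D+P .
\end{equation}
If $\varphi$ has vertex $\Lambda_i$, then $\pi\varphi(\O_E)\subset P$, so
$\varphi(\Omega)\subset\R$. Conversely, suppose
$\varphi(\Omega)\subset\R$. The ring $\R/P\cong\kappa^p$ has no nonzero
nilpotents, so $\pi\varphi(\O_E)\subset P$. The lattices
$\Gamma_i=\varphi(\O_E)\Lambda_i$ all belong to the vertex of $\varphi$.
Choose $i$ with $\Gamma_{i+1}\ne\Gamma_i$. Then
\[
\Gamma_{i+1}\subseteq\pi\Gamma_i\subseteq\Lambda_{i+1}
\subseteq\Gamma_{i+1},
\]
so $\Lambda_{i+1}$ belongs to the vertex of $\varphi$.

\emph{A reduction for general $\Omega$.} Let $r\ge1$ be the largest
integer with $\Omega\subset\O+\pi^r\O_E$, and put
$M_0=\{x\in\O_E:\pi^rx\in\Omega\}$. Then $\Omega=\O+\pi^rM_0$. The image
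of $M_0$ in $\ell$ contains $\kappa$ and has dimension $\delta\ge2$ over
$\kappa$. If $\Omega$ is generated by one element $c+\pi^r\theta$, then
$M_0\subset\O+\O\theta+\pi\O_E$, so $\delta=2$.

If $e=1$, let $M=\H$. If $e\ge2$, let $M$ be an $\O$-lattice with
$\H\subseteq M\subseteq P^{-1}$. In both cases $\pi M^2\subset\H$ and
$\pi M\subset P$. Thus $\R=\O+\pi^rM$ is an order, and we claim that
\begin{equation}\label{eq:reduce}
\varphi(\Omega)\subset\R\iff\varphi(M_0)\subset M .
\end{equation}
One direction is clear. For the other, let $x\in M_0$ and write
$\varphi(x)=c+z$ with $c\in k$ and $z\in M$. The commuting elements
$\pi\varphi(x)$ and $\pi z$ are topologically nilpotent, hence so is
$\pi c$. Therefore $c\in\O\subset M$, which proves \eqref{eq:reduce}.
Taking $e=1$, we obtain $T(\Omega,\R)=\{0\}$ for every $\Omega$.

Assume from now on that $e\ge2$. Put $V_i=\Lambda_i/\Lambda_{i+1}$, and
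identify $V_i$ with $V_{i+e}$ by means of $\pi$. An element $x\in P^{-1}$
induces maps $x_i:V_i\to V_{i-1}$, and $x_i=0$ if and only if $x$
stabilizes $\Lambda_i$.

\emph{The case $\delta=2$, with $T$ arbitrary.} Choose $\theta\in M_0$
with $M_0\subset\O+\O\theta+\pi\O_E$. For each $i$ modulo $e$, choose
$v_i\in V_i$ and a linear form $\lambda_i$ on $V_i$ with
$\lambda_i(v_i)=1$. Let $M$ consist of those $x\in P^{-1}$ for which each
$x_i$ has the form $v\mapsto c_i\lambda_i(v)v_{i-1}$ with
$c_i\in\kappa$.

Suppose that $x=\varphi(\theta)\in M$. The topologically nilpotent
element $\pi x^e\in\H$ acts on $v_0$ as multiplication by
$c_0\cdots c_{e-1}$. So some $c_i$ is zero, and $\Lambda_i$ belongs to
the vertex of $\varphi$.

It remains to see that each member of the chain occurs. After reindexing,
it suffices to treat $\Lambda_0$. Put
$d_i=\dim_\kappa\Lambda_i/\pi\Lambda_0$ for $0\le i\le e$, and let
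\[
F_i=\mathrm{span}_\kappa\{\bar\theta^{\,j}: p-i-d_i\le j\le p-1-i\}
\subseteq\ell .
\]
As $d_0=p$ and the $d_i$ decrease strictly to $d_e=0$, the $F_i$ form a
decreasing flag with $\dim F_i=d_i$. For $0\le i<e$, let $v_i'$ be the
class of $\bar\theta^{\,p-1-i}$ in $F_i/F_{i+1}$, and let $\lambda_i'$ be
the coefficient of that monomial. For $1\le i<e$, multiplication by
$\bar\theta$ carries $F_i$ into $F_{i-1}$ and induces the map
$v\mapsto\lambda_i'(v)v'_{i-1}$. There is a linear isomorphism
$\ell\to\Lambda_0/\pi\Lambda_0$ taking each $F_i$ to
$\Lambda_i/\pi\Lambda_0$ and each pair $(v_i',\lambda_i')$ to
$(v_i,\lambda_i)$. Lift it to an isomorphism $\psi:\O_E\to\Lambda_0$, and
put $\varphi(x)=\psi x\psi^{-1}$. Then $\varphi$ has vertex $\Lambda_0$,
and $\varphi(\theta)\in M$, with $c_0=0$ and all other $c_i=1$. Also
$\pi\varphi(\O_E)\subset P\subset M$. Thus $\varphi(M_0)\subset M$. This
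completes the proof of (2), and of (1) when $\delta=2$.

\emph{The case $\delta\ge3$, with $|T|=2$.} Take $e=2$, $\dim V_0=1$ and
$M=P^{-1}$. Since $M$ contains $\End(\Lambda_0)$ and $\End(\Lambda_1)$,
both vertices occur. Suppose that $\varphi(M_0)\subset M$ for an
embedding $\varphi$ with some other vertex, and identify $M_0$ with its
image. Then $x_0\ne0$ and $x_1\ne0$ for every $x\in M_0$ with
$\bar x\notin\kappa$. Choose $x,y\in M_0$ with $1,\bar x,\bar y$ linearly
independent. From $xy=yx$ we obtain $x_0y_1=y_0x_1$. The maps $x_1$ and
$y_1$ are onto the line $V_0$, so $x_0$ and $y_0$ have the same image.
Hence $(y-cx)_0=0$ for some $c\in\O$. This is a contradiction, because
the residue of $y-cx$ is not in $\kappa$.
\end{proof}

\section{Arbitrary Orders over Number Fields}

For the rest of the paper, $B$ is a central simple algebra of degree
$n\ge3$ over a number field $K$, and orders are $\O_K$-orders. A
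subscript $\nu$ denotes completion at a prime $\nu$ of $K$. We write
$J_K$ and $J_B$ for the idele groups, $B_\infty$ for the product of the
archimedean completions of $B$, and $(a,F/K)$ for the Artin symbol of
$a\in J_K$ in an abelian extension $F/K$. We use freely that an order is
determined by its completions, and that these may be changed arbitrarily
at finitely many primes.

\subsection{Type Numbers of Arbitrary Orders}
Let $\R$ be an order in $B$. Its genus $\gen(\R)$ consists of the orders
$x\R x^{-1}$, $x\in J_B$. By the Skolem--Noether theorem, the isomorphism
classes in the genus correspond to $B^\times\backslash J_B/\fN(\R)$,
where $\fN(\R)$ is the stabilizer of $\R$ in $J_B$. Put
\[
U_\R=B_\infty^\times\times\prod_{\nu<\infty}\R_\nu^\times,\qquad
H_\R=K^\times\nr(\fN(\R)).
\]
The subgroup $H_\R$ is open and of finite index in $J_K$. The results of
this subsection are well known in various forms \cite{AC03,LS,XX}; we
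include the short proofs.

\begin{lemma}\label{lem:strong}
If $x,y\in J_B$ and $\nr(x)\in K^\times\nr(y)$, then
$x\in B^\times yU_\R$. Moreover, the reduced norm induces a bijection
$B^\times\backslash J_B/\fN(\R)\to J_K/H_\R$.
\end{lemma}

\begin{proof}
Write $\nr(x)=a\nr(y)$ with $a\in K^\times$. Then $a$ is positive at the
real primes which ramify in $B$. By the Hasse--Schilling--Maass theorem
\cite[(33.15)]{Re}, $a=\nr(b)$ for some $b\in B^\times$. Since $n\ge3$,
the norm one group of $B$ is noncompact at the archimedean primes. By
strong approximation \cite[Theorem 7.12]{PR}, the idele $b^{-1}xy^{-1}$,
of reduced norm $1$, lies in $B^\times\cdot yU_\R y^{-1}$. This proves
the first statement. Injectivity follows because $U_\R\subset\fN(\R)$.
Surjectivity follows from $J_K=K^\times\nr(J_B)$, a consequence of weak
approximation at the real primes.
\end{proof}

Let $\Omega$ be a commutative order of $B$. We say that an order
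\emph{admits} $\Omega$ if it contains a $B^\times$-conjugate of $\Omega$.
When $K\Omega$ is a field, this is equivalent to the existence of an
embedding of $\O_K$-algebras. The \emph{proportion} of $\Omega$ in a
genus is the fraction of its isomorphism classes which admit $\Omega$. It
is nonzero if and only if some member of the genus contains $\Omega$.

Suppose then that $\Omega\subset\R$, and put
\[
\T=\{x\in J_B:\Omega\subset x\R x^{-1}\},\qquad \Sp(\Omega,\R)=\nr(\T).
\]
For almost all $\nu$ we have $\nr(\R_\nu^\times)=\O_\nu^\times$, and so
\begin{equation}\label{eq:product}
\Sp(\Omega,\R)=J_K\cap\Bigl(\nr(B_\infty^\times)\times
\prod_{\nu<\infty}\Sp(\Omega_\nu,\R_\nu)\Bigr).
\end{equation}

\begin{prop}\label{prop:criterion}
The order $x\R x^{-1}$ admits $\Omega$ if and only if
$\nr(x)\in K^\times\Sp(\Omega,\R)$. If $K^\times\Sp(\Omega,\R)$ is the
inverse image under the Artin map of a subset $\Theta\subseteq\Gal(F/K)$,
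where $F/K$ is finite abelian, then the proportion of $\Omega$ in
$\gen(\R)$ is $|\Theta|/[F:K]$.
\end{prop}

\begin{proof}
The order $x\R x^{-1}$ admits $\Omega$ exactly when $x\in B^\times\T$.
Since $\T U_\R=\T$, the first assertion follows from
Lemma~\ref{lem:strong}. The set $K^\times\Sp(\Omega,\R)$ is a union of
cosets of $H_\R$. By the same lemma, the proportion is the fraction of
the cosets of $H_\R$ which lie in this set. This fraction is unchanged if
we replace $H_\R$ by its intersection with the kernel of the Artin map of
$F/K$, and so it equals $|\Theta|/[F:K]$.
\end{proof}

\subsection{The class field associated to a subfield}
Let $L$ be a subfield of $B$ containing $K$. Let $F$ be the largest
abelian subextension of $L/K$ in which every real prime of $K$ that
splits in $B$ splits completely. Put $G=\Gal(F/K)$, and let
$G_\nu\subseteq G$ be the decomposition group of $\nu$. By the norm
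limitation theorem, $K^\times N_{L/K}(J_L)$ is the class group of the
maximal abelian subextension of $L/K$. Hence the class group of $F$ is
\[
C=K^\times N_{L/K}(J_L)\nr(B_\infty^\times).
\]
By weak approximation, $J_L$ is generated by $L^\times$, the finite
ideles, and the identity component of $L_\infty^\times$. So $C$ is
already generated by $K^\times$, $\nr(B_\infty^\times)$ and the norms of
the finite ideles of $L$.

For an order $\Omega$ in $L$ and an order $\R\supset\Omega$ in $B$, let
$\Theta(\Omega,\R)$ be the image of $\Sp(\Omega,\R)$ in $G$. For finite
$\nu$, let $\Theta_\nu(\Omega,\R)\subseteq G_\nu$ be the image of
$\Sp(\Omega_\nu,\R_\nu)$ under the local Artin map. All of these sets
contain $1$.

\subsection{Selective Orders and the Main Theorem}
We retain the notation $L$, $F$, $G$ and $G_\nu$.

\begin{thm}\label{thm:main}
Let $B$ have degree $n\ge3$, and let $L\subset B$ be a field with
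$[L:K]\ge3$.
\begin{enumerate}
\item Let $\Omega$ be an order in $L$, and let $\R\supset\Omega$ be any
order in $B$. For $x\in J_B$, the order $\Omega$ embeds into $x\R x^{-1}$
if and only if
\[
(\nr(x),F/K)\in\Theta(\Omega,\R).
\]
The proportion of $\Omega$ in $\gen(\R)$ is $|\Theta(\Omega,\R)|/|G|$.
\item A subset of $G$ equals $\Theta(\Omega,\R)$ for some such pair
$(\Omega,\R)$ if and only if it has the form $X_1X_2\cdots X_s$, where
$1\in X_i\subseteq G_{\nu_i}$ and $\nu_1,\dots,\nu_s$ are distinct finite
primes of $K$.
\end{enumerate}
In particular, if $G$ is cyclic, then every subset of $G$ containing $1$
occurs.
\end{thm}

For maximal subfields, part (1) is essentially the criterion of
\cite{XX}; the substance of the theorem is part (2). Before the proof we
give two corollaries and an example.

\begin{cor}\label{cor:proportions}
Fix any central simple algebra $B$ of degree $n\ge3$ over $K$. As
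$\Omega$ ranges over the orders in subfields of $B$ containing $K$, and
the genus ranges over all genera of orders in $B$, the nonzero
proportions which occur are exactly $1/n,2/n,\dots,n/n$.
\end{cor}

\begin{proof}
The proof of part (1) of the theorem does not use $[L:K]\ge3$, and $|G|$
divides $n$. So no other values occur.

For the converse we use the Grunwald--Wang theorem in the following form
\cite[Chapter X]{AT}. Given possible local degrees at finitely many
primes, there is a cyclic extension having those local degrees, whose
degree is their least common multiple. Prescribe local degree $n$ at a
nonempty finite set of finite primes containing those which ramify in
$B$. Prescribe local degree $2$ at the real primes which ramify in $B$,
and $1$ at the other real primes. The resulting cyclic field $L$ has
degree $n$ and splits $B$, so it embeds into $B$. Here $F=L$, and the
theorem gives sets $\Theta(\Omega,\R)$ of every cardinality from $1$ to
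$n$.
\end{proof}

\begin{cor}\label{cor:group}
Let $[L:K]\ge3$. The set $\Theta(\Omega,\R)$ is a group, that is, the
representation field exists, for all orders $\Omega$ in $L$ and all
$\R\supset\Omega$ if and only if $|G_\nu|\le2$ for every finite prime
$\nu$.
\end{cor}

\begin{proof}
In a group of order at most $2$, every subset containing $1$ is a
subgroup, and a product of subgroups of $G$ is a subgroup. A larger group
contains a subset $\{1,\sigma\}$ with $\sigma^2\ne1$, or a subset
$\{1,\sigma,\tau\}$ with $\sigma,\tau$ distinct involutions. Neither is a
subgroup.
\end{proof}

\begin{example}
Let $B=M_4(\Q)$. For $L=\Q(\sqrt2,\sqrt3)$ we have $F=L$, and the prime
$2$ is totally ramified. So each of $1/4$, $1/2$, $3/4$ and $1$ occurs as
a proportion. For $L=\Q(\sqrt{13},\sqrt{17})$ we again have $F=L$, but
all decomposition groups have order at most $2$. The nonzero proportions
are then $1/4$, $1/2$ and $1$, and no genus gives $3/4$.
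\end{example}

We prove the theorem in two steps.

\begin{prop}\label{prop:step1}
Let $\Omega$ be an order in $L$ and $\R\supset\Omega$ an order in $B$.
Then $K^\times\Sp(\Omega,\R)$ is the inverse image of $\Theta(\Omega,\R)$
in $J_K$, and
\[
\Theta(\Omega,\R)=\prod_{\nu<\infty}\Theta_\nu(\Omega,\R).
\]
The factor at $\nu$ is $\{1\}$ if $\nu$ is unramified in $L$ and in $B$,
and $\Omega_\nu$ and $\R_\nu$ are maximal.
\end{prop}

\begin{proof}
By \eqref{eq:centralizer} and \eqref{eq:product}, the set
$K^\times\Sp(\Omega,\R)$ is stable under multiplication by $K^\times$, by
$\nr(B_\infty^\times)$, and by the norms of finite ideles of $L$. It is
therefore a union of cosets of $C$. This is the first assertion.

Let $\nu$ be as in the last sentence of the statement. Then
$t(\Omega_\nu)$ is the greatest common divisor of the residue degrees of
the primes of $L$ over $\nu$. By Proposition~\ref{prop:hereditary},
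$\Sp(\Omega_\nu,\R_\nu)=N_{L_\nu/K_\nu}(L_\nu^\times)$, which has trivial
image in $G$. This accounts for all but finitely many primes. Since
$\nr(B_\infty^\times)$ also has trivial image, the product formula
follows from \eqref{eq:product}.
\end{proof}

\begin{prop}\label{prop:step2}
Suppose $[L:K]\ge3$. For each finite $\nu$ let
$1\in X_\nu\subseteq G_\nu$, with $X_\nu=\{1\}$ for almost all $\nu$.
Then there are an order $\Omega$ in $L$ and an order $\R\supset\Omega$ in
$B$ with $\Theta_\nu(\Omega,\R)=X_\nu$ for every $\nu$.
\end{prop}

\begin{proof}
Let $S$ be the finite set of finite primes $\nu$ which ramify in $L$ or
in $B$, or for which $X_\nu\ne\{1\}$. For $\nu\in S$, let
$\widetilde X_\nu$ be the inverse image of $X_\nu$ under the surjection
$K_\nu^\times\to G_\nu$. Because $F\subseteq L$, it is a union of cosets
of $N_{L_\nu/K_\nu}(L_\nu^\times)$. Proposition~\ref{prop:prescribed},
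applied to $L_\nu\subset B_\nu$, provides orders
$\Omega_\nu\subset\R_\nu$ with $\Sp(\Omega_\nu,\R_\nu)=\widetilde X_\nu$.

Fix a maximal order $\fM$ in $B$ containing $\O_L$. For $\nu\notin S$,
put $\Omega_\nu=(\O_L)_\nu$ and $\R_\nu=\fM_\nu$. These local data define
global orders $\Omega\subset\R$. By Proposition~\ref{prop:step1},
$\Theta_\nu(\Omega,\R)=\{1\}$ for $\nu\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:criterion} and
\ref{prop:step1}. In part (2), necessity follows from
Proposition~\ref{prop:step1}, and sufficiency from
Propositions~\ref{prop:step1} and \ref{prop:step2}. If $G$ is cyclic, the
Chebotarev density theorem gives a prime $\nu$ with $G_\nu=G$.
\end{proof}

\subsection{Hereditary genera}
Now let $\Omega$ be any commutative order of $B$; the algebra $K\Omega$
need not be a field, or even semisimple. Let $K(\Omega)$ be the largest
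abelian extension of $K$ such that
\begin{itemize}
\item every finite prime $\nu$ is unramified, with residue degree
dividing $t(\Omega_\nu)$;
\item every real prime which splits in $B$ splits completely.
\end{itemize}
This is the representation field found in \cite{AC12} for maximal orders.

\begin{thm}\label{thm:hereditary}
Let $\H$ be a hereditary order in $B$, and let $\Omega$ be any
commutative order of $B$.
\begin{enumerate}
\item Some order in $\gen(\H)$ contains $\Omega$ if and only if the
system \eqref{eq:system} for $\Omega_\nu$ and $\H_\nu$ has a solution in
nonnegative integers at each prime $\nu$ where $\H_\nu$ is not maximal.
\item If $\Omega\subset\H$, then $x\H x^{-1}$ admits $\Omega$ if and only
if $(\nr(x),K(\Omega)/K)=1$.
\end{enumerate}
Thus the proportion of $\Omega$ in a hereditary genus is either $0$ or
$1/[K(\Omega):K]$, and the latter value does not depend on the genus.
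\end{thm}

\begin{proof}
We have $\Omega_\nu\subset\H_\nu$ for almost all $\nu$. So a member of
$\gen(\H)$ contains $\Omega$ if and only if each $\Omega_\nu$ lies in a
conjugate of $\H_\nu$. This is automatic when $\H_\nu$ is maximal, and
(1) follows from Proposition~\ref{prop:hereditary}(1).

If $\Omega\subset\H$, then Proposition~\ref{prop:hereditary}(2) and
\eqref{eq:product} show that $\Sp(\Omega,\H)$ is the group of ideles $a$
with $a_\infty\in\nr(B_\infty^\times)$ and $t(\Omega_\nu)\mid\ord_\nu
a_\nu$ for all finite $\nu$. The class field of $K^\times\Sp(\Omega,\H)$
is $K(\Omega)$. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{A fixed order in prime degree}
We return to the setting of \cite{LS}, with $n=p$ an odd prime. Condition
(LS1) says that $B\cong M_p(K)$ and that $L/K$ is cyclic and unramified;
compare the corollary to the main theorem of \cite{LS}. Condition (LS2)
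then says that $\Omega_\nu$ is maximal at every prime $\nu$ which is
inert in $L$.

\begin{thm}\label{thm:prime}
Let $B=M_p(K)$, let $L\subset B$ be an unramified cyclic extension of $K$
of odd prime degree $p$, and let $\Omega$ be an order in $L$.
\begin{enumerate}
\item If \textup{(LS2)} holds, then the proportion of $\Omega$ in every
genus is $0$ or $1/p$.
\item If \textup{(LS2)} fails, then each of $1/p$, $2/p$ and $1$ is the
proportion of $\Omega$ in some genus.
\item Suppose that at some inert prime $\nu$ the order $\Omega_\nu$ is
not maximal, and is either generated by one element or equal to
$\O_\nu+\nu(\O_L)_\nu$. Then every $r/p$, $1\le r\le p$, is the
proportion of $\Omega$ in some genus.
\end{enumerate}
\end{thm}

\begin{proof}
Here $F=L$, and $G_\nu$ is trivial unless $\nu$ is inert. At an inert
prime, with Frobenius $\sigma_\nu$, we have
$\Theta_\nu(\Omega,\R)=\{\sigma_\nu^j: j\in T(\Omega_\nu,\R_\nu)\}$.

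Suppose that $\nu$ is inert and $\Omega_\nu$ is maximal. If $\fM_\nu$ is
a maximal order containing $\R_\nu$, then
$\Sp(\Omega_\nu,\R_\nu)\subseteq\Sp(\Omega_\nu,\fM_\nu)$. Since
$t(\Omega_\nu)=p$, Proposition~\ref{prop:hereditary} gives
$\Theta_\nu(\Omega,\R)=\{1\}$ for every $\R\supset\Omega$. This proves
(1).

Now suppose that $\Omega_\nu$ is not maximal at an inert prime $\nu$. At
the finitely many other inert primes $\mu$ where $\Omega$ is not maximal,
use Proposition~\ref{prop:prime}(1) to choose $\R_\mu$ with
$T(\Omega_\mu,\R_\mu)=\{0\}$. At the remaining primes other than $\nu$,
use the completions of a fixed maximal order containing $\Omega$. For any
choice of $\R_\nu\supset\Omega_\nu$, the proportion is then
$|T(\Omega_\nu,\R_\nu)|/p$. A maximal $\R_\nu$ gives the value $1$,
because $t(\Omega_\nu)=1$. Proposition~\ref{prop:prime} gives the other
values in (2) and (3).
\end{proof}

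Part (1) also follows from \cite{LS} and the monotonicity noted in
\cite[\S4]{ACgeo}, and the value $1/p$ in part (2) is known from
\cite{ACmax}. The value $2/p$ is what shows that (LS2) is necessary for
the proportion to lie in $\{0,1/p,1\}$ in every genus.

\begin{example}
The orders \eqref{eq:split} contain the diagonal, so they are split
orders in the sense of Shemanske \cite{Sh}. Thus
Theorem~\ref{thm:hereditary} does not extend from hereditary orders to
split orders. Concretely, let $K=\Q(\sqrt{-23})$, which has class number
$3$, and let $L$ be its Hilbert class field. A prime $\nu$ above $2$ is
not principal, so it is inert in $L$. Put $\Omega=\O_K+\nu\O_L$ and
\[
\R=\begin{pmatrix}\O_K&\nu&\O_K\\ \nu&\O_K&\O_K\\ \nu&\nu&\O_K
\end{pmatrix}\subset M_3(K).
\]
The completion $\R_\nu$ has the form \eqref{eq:split} with $e=2$, so the
proportion of $\Omega$ in $\gen(\R)$ is $2/3$. Since
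$\nr(\R_\mu^\times)=\O_\mu^\times$ at all finite primes $\mu$, the type
number of $\R$ divides $3$. Hence $\Omega$ embeds into exactly two of the
three isomorphism classes in $\gen(\R)$.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} gives the complete list of possibilities for each
pair $(B,L)$ with $[L:K]\ge3$. It does not give a closed formula for
$\Theta(\Omega,\R)$ for a given non-hereditary $\R$. For a fixed $\Omega$
satisfying (LS1), Theorem~\ref{thm:prime} gives the complete list of
nonzero proportions when $p=3$, when (LS2) holds, and when
$\Omega=\O_K[a]$. For $p\ge5$, we do not know whether every $r/p$ occurs
for every $\Omega$ which satisfies (LS1) but not (LS2).
\end{remark}

\end{document}
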